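# A short proof of the triangle Ramsey theorem of Fox, Tidor and Zhang

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox, Tidor and Zhang proved that, for large $t$, every $K_t$-Ramsey graph has at least $\binom{r(K_t)}{3}$ triangles. They deduced this from a colouring theorem: there is a constant $K$ such that a graph of chromatic number at least $r$ in which every edge lies in at least $K$ triangles has at least $\binom r3$ triangles. We give a short, self-contained proof of both results, using a weighted form of Turán's theorem and two exchange arguments. The proof gives $K=30$ and covers every $t\ge 17$.

## 1. Introduction

A graph is *$K_t$-Ramsey* if every red/blue colouring of its edges contains a monochromatic $K_t$. The Ramsey number $r(K_t)$ is the least number of vertices in such a graph. Chvátal observed that the least number of edges is $\binom{r(K_t)}{2}$ (see [5]). Spiro asked whether the analogue holds for copies of $K_s$. Write $r_{K_3}(K_t)$ for the least number of triangles in a $K_t$-Ramsey graph. We prove the following two theorems.

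**Theorem 1.** *Let $G$ be a graph with $\chi(G)\ge r\ge 1$ in which every edge lies in at least $30$ triangles. Then $G$ contains at least $\binom r3$ triangles.*

**Theorem 2.** *For every $t\ge 17$,*
$$r_{K_3}(K_t)=\binom{r(K_t)}{3}.$$

### Previous results

Both theorems are due to Fox, Tidor and Zhang [7, Theorems 1.5 and 1.3], with unspecified large constants in place of $30$ and $17$. They first obtain an asymptotic bound by a short argument from Turán's theorem. To make the bound exact, they distinguish several regimes according to the order and the clique number of the graph. Their proof uses:

- Gallai's theorem on small critical graphs;
- Vu's list-colouring theorem for locally sparse graphs;
- Harris's bound on the chromatic number in terms of triangle counts;
- the Erdős–Sós Ramsey–Turán theorem;
- a random colouring lemma proved with the Azuma–Hoeffding and Talagrand inequalities.

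Chen [4] recently proved a conjecture from [7]: for some $c>0$, every graph with chromatic number at least $r$ and at most $cr^3\log^2 r$ edges has at least $\binom r3$ triangles. This implies the theorems of [7], but its proof builds on the lemmas of [7] and on the same external tools. Luo and Xu [8] obtained approximate results for copies of $K_s$ in certain off-diagonal cases. I know of no earlier proof of the exact theorems that is simpler than the one in [7].

### What is new

The proof below uses none of the five tools listed above and has no division into regimes. They are all replaced by one elementary statement, Lemma 5: in every critical graph that is not complete, some independent set beats the Turán estimate by a constant factor. This lemma and the explicit constants are new. Everything else that we need is also proved here.

Several ingredients are borrowed. Lemma 4, the reduction of Theorem 2 to Theorem 1, and the plan of repeatedly deleting independent sets and then absorbing an edge term all come from [7]. Lemma 3 follows from the weighted Caro–Wei bound [3, 9, 10], for which we give the standard proof from [1]. In Lemma 5, Step 2 extends a one-vertex exchange used in [7, Section 5]. The exchange in Step 3 is the observation behind Fajtlowicz's bound on the independence number [6]. The idea of charging weight to an extremal independent set was suggested by Berman's analysis of local search [2].

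## 2. Preliminaries

Graphs are finite and simple. We write $e(G)$ and $\tau(G)$ for the numbers of edges and triangles in $G$. For a vertex $v$, we write $N(v)$ for its neighbourhood, $\deg v$ for its degree, and $\tau(v)$ for the number of triangles containing it. For a function $f$ on the vertices and a set $A$, put $f(A)=\sum_{v\in A}f(v)$.

A graph is *$r$-critical* if its chromatic number is $r$ and all its proper induced subgraphs are $(r-1)$-colourable. We use three standard facts.

- Every graph with chromatic number at least $r\ge1$ has an $r$-critical induced subgraph.
- An $r$-critical graph has minimum degree at least $r-1$.
- Deleting an independent set $I$ lowers the chromatic number by at most one. It destroys exactly $\sum_{v\in I}\tau(v)$ triangles and $\sum_{v\in I}\deg v$ edges.

**Lemma 3 (weighted Turán bound).** *Let $u$ be a vertex of a graph and let $s\colon N(u)\to[0,\infty)$. If $\sum_{v\in A}s(v)^2\le M$ for every independent set $A\subseteq N(u)$, then*
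$$s(N(u))^2\le M\,\bigl(2\tau(u)+\deg u\bigr).$$

*Proof.* For $v\in N(u)$, let $c(v)$ be the number of neighbours of $v$ in $N(u)$. Order $N(u)$ uniformly at random. The vertices that precede all their neighbours in $N(u)$ form an independent set, which contains $v$ with probability $1/(c(v)+1)$. Taking expectations gives $\sum_{v\in N(u)} s(v)^2/(c(v)+1)\le M$. By Cauchy–Schwarz,
$$s(N(u))^2\le \sum_{v\in N(u)}\frac{s(v)^2}{c(v)+1}\;\sum_{v\in N(u)}\bigl(c(v)+1\bigr)\le M\,\bigl(2\tau(u)+\deg u\bigr).\qquad\blacksquare$$

In a $(d+1)$-critical graph with independence number $k$, we may take $s\equiv1$ and $M=k$. Since all degrees are at least $d$, every vertex $u$ satisfies
$$2\tau(u)+\deg u\ \ge\ \frac{d^2}{k}.\tag{1}$$

**Lemma 4** ([7, Theorem 2.2]). *If $\chi(G)\ge d+1$, then $2\tau(G)+e(G)\ge 1^2+2^2+\dots+d^2$.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. We may assume that $G$ is $(d+1)$-critical. By (1), deleting an independent set of maximum size lowers $2\tau+e$ by at least $d^2$. The remaining graph has chromatic number at least $d$, so the induction hypothesis applies to it. $\blacksquare$

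## 3. The key lemma

**Lemma 5.** *Every $(d+1)$-critical graph $H$ that is not complete has an independent set $I$ with*
$$\sum_{v\in I}\Bigl(2\tau(v)+\frac32\deg v\Bigr)\ >\ \frac{14}{13}\,d^2 .$$

*Proof.* Let $J$ be an independent set of maximum size. Put $k=|J|$ and $U=V(H)\setminus J$. Since $H$ is critical and not complete, we have $d\ge1$ and $k\ge2$. Give each vertex the weight
$$w(v)=\frac{k}{d^2}\Bigl(2\tau(v)+\frac32\deg v\Bigr).$$
By (1), $w(v)\ge1$ for every $v$. Suppose that the lemma fails, so that
$$w(I)\le \frac{14}{13}\,k\quad\text{for every independent set } I.\tag{2}$$

For $v\in U$, let $j(v)$ be the number of neighbours of $v$ in $J$. By the maximality of $J$, we have $j(v)\ge1$. We shall obtain contradictory bounds on
$$S=\sum_{v\in U}\min\{w(v),\,j(v)\}.$$

**Step 1: $w(U)>kd$.** By Lemma 4,
$$w(V(H))=\frac{3k}{d^2}\bigl(2\tau(H)+e(H)\bigr)\ge\frac{3k}{d^2}\cdot\frac{d(d+1)(2d+1)}{6}>kd+\frac32\,k .$$
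Since $w(J)<\frac32k$ by (2), it follows that $w(U)>kd$.

**Step 2: $S>\frac{12}{13}kd$.** Let $A\subseteq U$ be independent. Delete from $J$ the vertices that have a neighbour in $A$, of which there are at most $j(A)$, and then add $A$. The resulting set is independent. As all weights are at least $1$, its weight is at least $k-j(A)+w(A)$. Hence (2) gives
$$w(A)-j(A)\le \frac{k}{13}.$$
Let $X=\{v\in U: w(v)>j(v)\}$. Since $H$ is critical and $X\ne V(H)$, we can partition $X$ into at most $d$ independent sets. Summing the last inequality over these sets gives $w(X)-j(X)\le kd/13$. By Step 1,
$$S=w(U)-\bigl(w(X)-j(X)\bigr)>\frac{12}{13}\,kd .$$

**Step 3: $S<\frac{12}{13}kd$.** Share the term of $S$ belonging to $v\in U$ equally among the $j(v)$ neighbours of $v$ in $J$. Each of them receives
$$s(v)=\min\{w(v)/j(v),\,1\},$$
and so $S=\sum_{u\in J}s(N(u))$.

Fix $u\in J$ and an independent set $A\subseteq N(u)$, and consider $v\in A$.

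- If $j(v)\ge2$, then $s(v)^2\le s(v)\le w(v)/2$.
- If $j(v)=1$, then $s(v)^2\le1\le (w(v)+1)/2$.

At most one vertex of $A$ has $j(v)=1$, since replacing $u$ in $J$ by two such vertices would give a larger independent set. Using (2) and $k\ge2$, we get
$$\sum_{v\in A}s(v)^2\le\frac{w(A)+1}{2}\le\frac{7}{13}\,k+\frac14\,k=\frac{41}{52}\,k .$$
Lemma 3 now gives
$$s(N(u))^2\le\frac{41}{52}\,k\,\bigl(2\tau(u)+\deg u\bigr)\le\frac{41}{52}\,d^2\,w(u).$$
Finally, by Cauchy–Schwarz and (2),
$$S^2\le k\sum_{u\in J}s(N(u))^2\le\frac{41}{52}\,kd^2\,w(J)\le\frac{574}{676}\,k^2d^2<\frac{576}{676}\,k^2d^2=\Bigl(\frac{12}{13}\,kd\Bigr)^2 .$$
This contradicts Step 2. $\blacksquare$

## 4. Proofs of the theorems

*Proof of Theorem 1.* Let $H_r$ be an $r$-critical subgraph of $G$. Whenever the $i$-critical graph $H_i$ is not complete, delete the independent set given by Lemma 5, and let $H_{i-1}$ be an $(i-1)$-critical subgraph of what remains. Passing from $H_i$ to $H_{i-1}$ lowers $2\tau+\frac32e$ by at least
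$$\frac{14}{13}(i-1)^2\ \ge\ \frac{28}{13}\binom{i-1}{2}=\frac{28}{13}\left(\binom i3-\binom{i-1}{3}\right).$$
The only $1$-critical graph is $K_1$, so the process stops at a complete graph $H_q\cong K_q$ with $1\le q\le r$.

Let $T=\tau(G)-\binom q3$ and $E=e(G)-\binom q2$ be the numbers of triangles and edges of $G$ that are not contained in $H_q$. Each of these $E$ edges lies in at least $30$ triangles, and none of those triangles is contained in $H_q$. A triangle has three edges, so $30E\le 3T$. Summing the decreases over all steps gives
$$\frac{28}{13}\left(\binom r3-\binom q3\right)\ \le\ 2T+\frac32E\ \le\ \frac{43}{20}\,T.\tag{3}$$
Since $\frac{43}{20}<\frac{28}{13}$, we conclude that $T\ge\binom r3-\binom q3$. That is, $\tau(G)\ge\binom r3$. $\blacksquare$

*Proof of Theorem 2.* Put $r=r(K_t)$. The graph $K_r$ is $K_t$-Ramsey and has $\binom r3$ triangles, which gives the upper bound.

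For the lower bound, let $G$ be $K_t$-Ramsey. By deleting edges, we may assume that $G-uv$ is not $K_t$-Ramsey for any edge $uv$. We check the two hypotheses of Theorem 1.

First, $\chi(G)\ge r$. Otherwise, let $\varphi\colon V(G)\to V(K_{r-1})$ be a proper vertex colouring, and fix a red/blue colouring of the edges of $K_{r-1}$ with no monochromatic $K_t$. Give each edge $uv$ of $G$ the colour of $\varphi(u)\varphi(v)$. Since $\varphi$ is injective on cliques, this colouring of $G$ has no monochromatic $K_t$, a contradiction.

Second, let $uv$ be an edge, and colour the edges of $G-uv$ with no monochromatic $K_t$. Colouring $uv$ red must create a red $K_t$ through $uv$. So there are $t-2$ vertices joined to both $u$ and $v$ in red. Likewise there are $t-2$ vertices joined to both in blue. These two sets are disjoint, so $uv$ lies in at least $2(t-2)\ge30$ triangles.

Theorem 1 now gives $\tau(G)\ge\binom r3$. $\blacksquare$

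## 5. Remarks

**Equality.** If $\tau(G)=\binom r3$ in Theorem 1, then (3) reads $\frac{28}{13}T\le\frac{43}{20}T$. Hence $T=0$, and so $E=0$ and $q=\chi(G)\ge r$. Thus $K_r$ is the only extremal graph, up to isolated vertices.

**More colours.** Suppose there are $p$ colours and we seek a $K_{t_i}$ in colour $i$ for some $i$, where each $t_i\ge2$. The proof of Theorem 2 puts every edge of a minimal Ramsey graph in at least $\sum_{i=1}^p(t_i-2)$ triangles. Whenever this sum is at least $30$, the smallest complete Ramsey graph therefore has the fewest triangles.

**Scope.** The argument does not cover $3\le t\le16$ for two colours, and we do not claim a new proof of Chen's theorem.
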